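# Asymptotically optimal bounds on the distance between nested Margulis tubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Futer, Purcell and Schleimer bounded the distance between the boundaries of the $\delta$-thin and $\epsilon$-thin parts of a hyperbolic solid torus with cone angle at most $2\pi$. Their upper bound is optimal. Their lower bound requires $\epsilon$ to be bounded, and was shown to be sharp only up to an additive error of $2.2$. We prove that for all $0<\delta<\epsilon$ the distance is at least
$$\frac12\operatorname{arcsinh}\frac{\sqrt3\,(\cosh\epsilon-1)}{\pi\delta}-\frac\delta2 .$$
This is optimal up to an additive error $\delta^{3/4-o(1)}$, uniformly in $\epsilon$. The term $-\delta/2$ cannot be improved, and the remaining error is governed by gaps between primitive values of $m^2+mn+n^2$. We also find the optimal lower bound in every dimension, up to an error that tends to zero with $\delta$.

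## 1. Introduction

Let $N=N_{\alpha,\lambda,\tau}$ be the model hyperbolic solid torus whose core has complex length $\lambda+i\tau$ and cone angle $0<\alpha\le2\pi$. It is *nonsingular* if $\alpha=2\pi$. For $\epsilon\ge\lambda$, the points of injectivity radius $\epsilon/2$ lie at a fixed distance $r(\epsilon)$ from the core. For $\lambda\le\delta<\epsilon$ put
$$d=d_N(\delta,\epsilon)=r(\epsilon)-r(\delta).$$

### Previous results

Ineffective lower bounds for $d$ go back to Brooks and Matelski [BM]. The best effective bounds I know are those of Futer, Purcell and Schleimer [FPS1, Theorem 1.1]. For $\epsilon\le0.3$, they prove
$$\max\left\{\frac{\epsilon-\delta}2,\ \operatorname{arccosh}\frac{\epsilon}{\sqrt{7.256\,\delta}}-0.0424\right\}\le d\le\operatorname{arccosh}\sqrt{\frac{\cosh\epsilon-1}{\cosh\delta-1}}, \tag{1}$$
where an undefined term is ignored. Their Theorem 8.8 allows $\epsilon\le1.475$, with a larger constant in place of $0.0424$. The case $\epsilon\le\log 3$ is used in [FPS2].

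The upper bound in (1) is attained. The lower bound was shown to be within $2.2$ of optimal when $\epsilon^2\ge7.256\,\delta$.

In higher dimensions, pigeonhole arguments bound the radius of the tube about a short geodesic. See Reznikov [R], and Scull [S] for an explicit bound with leading term $\frac1n\log\frac1\lambda$.

### New results

Throughout, $a=\sinh(\epsilon/2)$ and $b=\sinh(\delta/2)$. Define $R_0$ and $Q$ by
$$\sinh 2R_0=\frac{2\sqrt3\,a^2}{\pi\delta}=\frac{\sqrt3\,(\cosh\epsilon-1)}{\pi\delta},\qquad Q=\frac{\pi^2\sinh^2R_0}{a^2}=\frac{\sqrt3\,\pi\tanh R_0}{\delta}. \tag{2}$$

**Theorem 1.** *Let $0<\lambda\le\delta<\epsilon$ and $0<\alpha\le 2\pi$. Then*
$$d\ \ge\ L(\delta,\epsilon):=\max\{R_0,\ \epsilon/2\}-\delta/2 .$$
*If $N$ is nonsingular and $\epsilon\ge2\delta$, then also*
$$d\ \ge\ R_0-\frac12\operatorname{arcsinh}\Big(\frac{\sqrt3}{2\pi}\sinh\delta\Big).$$

Let $D=D(\delta,\epsilon)$ be the optimal lower bound, that is, the infimum of $d_N$ over all $N$ with $\lambda\le\delta$. Let $D_3\ge D$ be the infimum over nonsingular $N$. Put
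$$\mathcal L=\{m^2+mn+n^2:\gcd(m,n)=1\}=\{1,3,7,13,19,21,\dots\}.$$

**Theorem 2.** *Let $0<\delta<\epsilon$. For every $q\in\mathcal L$ with $q\ge Q$,*
$$\max\{D+\delta/2,\ D_3\}-R_0\ \le\ \frac{q-Q+\pi^2}{2\sqrt3\,\pi}\,\delta. \tag{3}$$
*The left side of (3) is always at most $0.43\sqrt{\delta\tanh R_0}+\delta$. For each $\gamma<3/4$ it is at most $C_\gamma\delta^\gamma$ when $\delta\le1$, with $C_\gamma$ independent of $\epsilon$. If $Q\le3$, then $D=(\epsilon-\delta)/2$.*

Thus $D-L\to0$ uniformly as $\delta\to0$, and $D/L\to1$ uniformly as $\delta/\epsilon\to0$. The same holds for $D_3$.

**Theorem 3.** *(a) For every fixed $\epsilon>0$,*
$$\liminf_{\delta\to0}\frac{D-R_0}{\delta}=-\frac12,\qquad \liminf_{\delta\to0}\frac{D_3-R_0}{\delta}=-\frac{\sqrt3}{4\pi}.$$
*(b) There is an absolute constant $c>0$ such that, for all $0<\delta<\epsilon$,*
$$D\ \ge\ R_0+c\,\delta\operatorname{dist}(Q,\mathcal L)-\tfrac32\delta .$$
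*In particular, the upper limits of both ratios in (a) are $+\infty$.*

So both correction terms in Theorem 1 have the best possible coefficient of $\delta$, and some arithmetic error term in (3) is unavoidable. Theorem 4, in Section 6, treats all dimensions.

### Comparison with (1)

Theorem 1 implies the lower bounds of [FPS1], with the subtracted constant removed. Indeed, let $\epsilon\le1.9$ and $x=\epsilon/\sqrt{7.256\,\delta}=\cosh t$ with $t\ge0$. Then $\delta\le1/(2x^2)$, so
$$\sinh(2t+\delta)<e^\delta(2x^2-1)\le2x^2\le\sinh2R_0 .$$
Hence $R_0-\delta/2>t$.

For fixed $\epsilon$ and $\delta\to0$, the gain over (1) tends to a constant. In the range $\epsilon^2\ll\delta\ll\epsilon$, the gain is an unbounded factor: (1) gives about $\epsilon/2$, whereas $D\sim\sqrt3\,\epsilon^2/(4\pi\delta)$.

For example, take $\epsilon=0.1$ and $\delta=0.002$. Then (1) gives $D\ge0.049$. Here $R_0=0.56299\ldots$ and $Q=1388.09\ldots$. Theorems 1 and 2, with $q=1389=20^2+20\cdot23+23^2$, give
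$$0.561<D<0.565 .$$

## 2. Displacement and area

Attach to $N$ the lattice of half complex lengths
$$\Lambda=\mathbb Z\,(\lambda/2,\tau/2)+\mathbb Z\,(0,\alpha/2).$$
Put $S(y)=\sin\min\{|y|,\pi/2\}$, which is concave and nondecreasing on $[0,\infty)$. Define
$$F_t(x,y)=\sinh^2x\,\cosh^2t+S(y)^2\sinh^2t .$$
Call $(x,y)\in\Lambda\setminus\{0\}$ *admissible* if $N$ is singular or $x\ne0$. The formulas for distance and injectivity radius in [FPS1, §§2–3] say that, at distance $t$ from the core,
$$\sinh^2(\operatorname{injrad})=\min\{F_t(v):v\text{ admissible}\}. \tag{4}$$
This function of $t$ is continuous, strictly increasing and unbounded.

We record two standard facts, also in [FPS1]. The injectivity radius is $1$-Lipschitz, so
$$d\ge(\epsilon-\delta)/2. \tag{5}$$
If $N$ is singular, then $r(\delta)\ge\delta/2$, by (4) with $v=(0,\alpha/2)$.

For $t>0$ set
$$A=\frac a{\cosh t},\qquad B=\frac a{\sinh t},\qquad\kappa=\frac{A^2}3.$$
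Define a Euclidean norm by $\|(x,y)\|_t^2=u^2+w^2$, where
$$u=\frac{\sqrt{1+\kappa}\;x}{A},\qquad w=\frac{y}{\sqrt{1+\kappa}\;B}. \tag{6}$$
The factors $\sqrt{1+\kappa}$ preserve area. They let the concavity of $\sin$ compensate for the convexity of $\sinh$.

**Lemma 1.** *If $\|v\|_t<1$, then $F_t(v)<a^2$.*

*Proof.* Euler's products give $(\sinh x/x)^2\le e^{x^2/3}$, and $(\sin y/y)^2\le e^{-y^2/3}$ for $|y|\le\pi/2$. Hence
$$\sinh^2x\le\frac{x^2}{1-x^2/3}\quad(x^2<3),\qquad S(y)^2\le\frac{y^2}{1+y^2/3}. \tag{7}$$
The second inequality holds for all $y$, because its right side increases with $|y|$.

Suppose $u^2+w^2<1$. Then $x^2/3=\kappa u^2/(1+\kappa)<1$. Also $y^2/3\ge\kappa w^2$, since $B\ge A$. By (7),
$$\frac{F_t(v)}{a^2}=\frac{\sinh^2x}{A^2}+\frac{S(y)^2}{B^2}\le\frac{u^2}{1+\kappa(1-u^2)}+\frac{(1+\kappa)w^2}{1+\kappa w^2}\le\frac{u^2+w^2+\kappa w^2}{1+\kappa w^2}<1.\qquad\square$$

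Put $\sigma=\alpha\lambda/(2\pi\delta)\le1$.

**Lemma 2.** *Suppose $t\ge r(\epsilon)$ and $\sinh t\ge a/2$. Then $\|v\|_t\ge1$ for all nonzero $v\in\Lambda$, and*
$$\sigma\sinh2t\ge\sinh2R_0 .$$

*Proof.* For admissible $v$, the first claim follows from (4) and Lemma 1. Any other nonzero vector is a multiple of $(0,\pi)$. Since $B\le2$, we have $(1+\kappa)B^2\le28/3<\pi^2$, so these vectors also have norm at least $1$.

The covolume of $\Lambda$ in the norm $\|\cdot\|_t$ is
$$\frac{\alpha\lambda}{4AB}=\frac{\sqrt3}2\cdot\frac{\sigma\sinh2t}{\sinh2R_0}. \tag{8}$$
A planar lattice with minimum distance at least $1$ has covolume at least $\sqrt3/2$. $\square$

The use of planar lattice packing here goes back to Zagier's lemma [M] and to Cao, Gehring and Martin [CGM]. Lemma 2 says that the torus at radius $t$ has area at least $\frac{\sqrt3}2(2a)^2$. The weaker bound $\frac{\sqrt3}2\epsilon^2$ appears for singular tubes in [FPS1, §7].

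## 3. Proof of Theorem 1

Write $r=r(\delta)$ and $R=r(\epsilon)$. The idea is that a large inner radius $r$ forces $\sigma$ below $1$, and Lemma 2 then forces $R$ to grow.

We repeatedly use the identity $\sinh^2X-\sinh^2Y=\sinh(X+Y)\sinh(X-Y)$ and its consequence
$$\sinh^2(X+Y)\ge\sinh2X\,\sinh2Y. \tag{9}$$
Put $\beta=1$ if $N$ is nonsingular, and $\beta=4/3$ otherwise.

**Lemma 3.** *Suppose $r>0$. If $N$ is singular, suppose $r>\delta/2$. Then*
$$a^2-b^2\le\frac\beta4\,\delta\sinh\delta\,(1-\sigma^2)\,\frac{\sinh(R+r)\sinh d}{\sinh^2r}.$$

*Proof.* Choose an admissible $v=(x,y)$ with $F_r(v)=b^2$. The quantity $F_t(v)$ is an affine function of $\sinh^2t$, with constant term $\sinh^2x$. Since $F_R(v)\ge a^2$,
$$a^2-b^2\le(b^2-\sinh^2x)\,\frac{\sinh^2R-\sinh^2r}{\sinh^2r}.$$
It remains to bound $b^2-\sinh^2x$. For $0\le\ell\le\delta$, convexity of $\sinh$ gives
$$b^2-\sinh^2\frac\ell2=\frac12\int_\ell^\delta\sinh s\,ds\le\frac14\,\delta\sinh\delta\,\Big(1-\frac{\ell^2}{\delta^2}\Big). \tag{10}$$

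If $x\ne0$, then $|x|\ge\lambda/2$. Apply (10) with $\ell=\lambda$, and use $\lambda/\delta\ge\sigma$.

If $x=0$, then $N$ is singular and $S(\alpha/2)\le S(y)=b/\sinh r<1$. So $\alpha<\pi$ and $\sigma<1/2$, which gives $\beta(1-\sigma^2)>1$. Apply (10) with $\ell=0$. $\square$

**Lemma 4.** *Suppose $\eta>0$ satisfies*
$$\sinh2\eta\ge\beta\,\frac{\sqrt3}{2\pi}\sinh\delta\qquad\text{and}\qquad\sinh(d+\eta)\ge a/2 .$$
*If $N$ is singular, suppose also that $\eta\ge\delta/2$. Then $d+\eta\ge R_0$.*

*Proof.* Put $\rho=d+\eta$. If $r\le\eta$, then $\rho\ge R$, and Lemma 2 at $t=\rho$ gives $\rho\ge R_0$.

Otherwise put $h=r-\eta>0$, so that $R=\rho+h$. Suppose for a contradiction that $\rho<R_0$. Lemma 2 at $t=R$ gives $\sigma\ge\sinh2\rho/\sinh2R$. Since $\sinh(4R-2h)\le e^{-2h}\sinh4R$, we obtain
$$1-\sigma^2\le\frac{\sinh(4R-2h)\sinh2h}{\sinh^22R}\le2e^{-2h}\sinh2h\,\coth2R .$$
By (9), $\sinh^2r\ge\sinh2h\,\sinh2\eta$. Also
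$$\coth2R\,\sinh(R+r)\le\cosh(R+r)\le e^{2h}\cosh(d+2\eta).$$
Substituting these three inequalities into Lemma 3 gives
$$a^2-b^2\le\frac{\beta\delta\sinh\delta}{4\sinh2\eta}\cdot2\cosh(d+2\eta)\sinh d=\frac{\beta\delta\sinh\delta}{4\sinh2\eta}\,(\sinh2\rho-\sinh2\eta).$$
By (10), $b^2\le\frac14\delta\sinh\delta$. Therefore
$$a^2\le\frac{\beta\delta\sinh\delta}{4\sinh2\eta}\,\sinh2\rho\le\frac{\pi\delta}{2\sqrt3}\,\sinh2\rho .$$
By (2), this says $\rho\ge R_0$, a contradiction. $\square$

*Proof of Theorem 1.* By (5), Lemma 4 applies with $\eta=\delta/2$. Together with (5), this proves $d\ge L$.

Now let $N$ be nonsingular and $\epsilon\ge2\delta$. Define $\eta$ by $\sinh2\eta=\frac{\sqrt3}{2\pi}\sinh\delta$. Since $\eta<\delta/2$, the ratio
$$\frac{\sinh\big((\epsilon-\delta)/2+\eta\big)}{\sinh(\epsilon/2)}$$
increases with $\epsilon$. By (9), its square at $\epsilon=2\delta$ is at least $\sqrt3/(2\pi)>1/4$. So (5) gives $\sinh(d+\eta)\ge a/2$, and Lemma 4 applies. $\square$

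**Corollary.** *In a complete orientable hyperbolic $3$-manifold, a point of injectivity radius at most $\delta/2$ and a point of injectivity radius at least $\epsilon/2$ are at distance at least $D_3$. So the bounds of Theorem 1 apply, whether or not $\epsilon$ is a Margulis number.*

*Proof.* Lift a shortest path between the two points. Pass to the cyclic cover determined by a nontrivial element $g$ that moves the first endpoint by at most $\delta$. If $g$ is loxodromic, the claim follows from the definition of $D_3$. If $g$ is parabolic, the distance is at least $\log(a/b)$. This is the limit of $d_N$ for $N=N_{2\pi,\lambda,0}$ as $\lambda\to0$, so it is at least $D_3$. $\square$

## 4. Hexagonal tubes: proof of Theorem 2

**Lemma 5.** *Let $N$ be nonsingular with $\lambda\le\delta$. Suppose $F_t\ge a^2$ on all of $\Lambda\setminus\{0\}$. Then $D_3\le t$ and $D\le t-\delta/2$.*

*Proof.* We have $d_N\le r(\epsilon)\le t$, which gives the first claim.

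Now multiply the second coordinate of $\Lambda$ by $\mu\in(0,1)$. This gives the lattice of a singular solid torus with cone angle $2\pi\mu$. Since $S(\mu y)\ge\mu S(y)$, that solid torus has $\sinh r(\epsilon)\le\mu^{-1}\sinh t$. It also has $r(\delta)\ge\delta/2$. Let $\mu\to1$. $\square$

The elements of $\mathcal L$ are the squared lengths of the primitive vectors in the hexagonal lattice of minimum distance $1$. So, for $q\in\mathcal L$, a copy of that lattice in the $(u,w)$-plane has a basis
$$(0,\sqrt q),\qquad\big(\sqrt3/(2\sqrt q),\ w_0\big).$$
Its image under
$$(u,w)\longmapsto(x,y)=\big(\lambda\sqrt{q/3}\;u,\ \pi w/\sqrt q\big) \tag{11}$$
is the lattice of a nonsingular solid torus $N(q,\lambda)$ with core length $\lambda$.

Let $q\ge Q$ and $\lambda=\delta$. Define $t$ by $\sinh t=a/S(\pi/\sqrt q)$. Then $t\ge R_0$, so by (2),
$$\cosh t\ge\cosh R_0=\frac{\sqrt3\,a}{\delta\sqrt Q}\ge\frac{\sqrt3\,a}{\delta\sqrt q}.$$
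Concavity and monotonicity give $S(\pi w/\sqrt q)\ge\min\{|w|,1\}\,S(\pi/\sqrt q)$. Hence every nonzero lattice vector satisfies
$$F_t(x,y)\ge a^2\big(u^2+\min\{w^2,1\}\big)\ge a^2 .$$
By Lemma 5, $\max\{D+\delta/2,D_3\}\le t$.

If $Q\le3$, we may take $q=3$. Then $t=\epsilon/2$, and (5) gives $D=(\epsilon-\delta)/2$.

In general, $S(y)^{-2}\le1+y^{-2}$. By convexity of $\sinh^2$,
$$(t-R_0)\sinh2R_0\le\sinh^2t-\sinh^2R_0\le\frac{a^2}{\pi^2}\,(q-Q+\pi^2).$$
With (2), this proves (3). It remains to choose $q$.

*The explicit bound.* Take the least $q=n^2+n+1\ge Q$ with $n\ge0$. Then $q-Q<2\sqrt Q+1$. Since $1+\pi^2<2\sqrt3\,\pi$, the right side of (3) is at most
$$\frac{\delta\sqrt Q}{\sqrt3\,\pi}+\delta\le0.43\sqrt{\delta\tanh R_0}+\delta .$$

*The exponent $3/4$.* We use the argument of Bambah and Chowla [BC], with a coprimality condition added. For large $Q$, let $j$ be the largest even integer with $3j^2\le Q$. Then $Q-3j^2=O(\sqrt Q)$.

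Let $\omega$ be the number of distinct prime factors of $j$. By inclusion–exclusion, any $H$ consecutive integers include at least $H2^{-\omega}-2^\omega$ that are coprime to $j$. Since $2^\omega=j^{o(1)}$, there is an integer $i$ coprime to $j$ with
$$0\le i-\sqrt{Q-3j^2}\le Q^{o(1)} .$$
The integers $m=j+i$ and $n=j-i$ are odd and coprime. So $q=m^2+mn+n^2=i^2+3j^2$ lies in $\mathcal L$, and $0\le q-Q\le Q^{1/4+o(1)}$. For bounded $Q$ we may take $q-Q=O(1)$. Since $Q\le\sqrt3\,\pi/\delta$, the bound $C_\gamma\delta^\gamma$ follows from (3). $\square$

## 5. The second-order term: proof of Theorem 3

### Part (a)

Theorem 1 shows that the lower limits are at least the stated values. We construct matching examples.

Fix $\epsilon$, and let $q=n^2+n+1\to\infty$. Choose $t$ so that $(1+\kappa)B^2=\pi^2/q$. Set $\lambda=\sqrt3AB/\pi$, and consider $N(q,\lambda)$. With these choices the coordinates $(u,w)$ in (6) and (11) agree. Moreover,
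$$\sinh2t=\frac{2\sqrt3\,a^2}{\pi\lambda},\qquad\lambda\sim\frac{\sqrt3\,\pi}q,\qquad\kappa=O(\lambda),\qquad B^2-A^2=O(\lambda^2).$$
On the circle $u^2+w^2=1$, Taylor expansion gives
$$F_t/a^2=u^2(1-\kappa w^2)+w^2(1+\kappa u^2)+O(\lambda^2)=1+O(\lambda^2).$$
The function $F_t$ is nondecreasing along rays from the origin. So $F_t\ge a^2(1-O(\lambda^2))$ on $\Lambda\setminus\{0\}$.

For $t'\ge t$ we have $F_{t'}\ge(\cosh t'/\cosh t)^2F_t$. Since $t\to\infty$, there is therefore $t'=t+O(\lambda^2)$ with $F_{t'}\ge a^2$ on $\Lambda\setminus\{0\}$.

First take $\delta=\lambda$. Then $R_0=t$, and Lemma 5 gives $D\le R_0-\delta/2+O(\delta^2)$. This proves the first equality.

For the second, let $e_1,e_2$ be unit vectors at angle $\pi/3$. The vector $ne_1+e_2$ has squared length $q$, and together with $e_1$ it forms a basis of the hexagonal lattice. So we may take the second basis vector in the construction of $N(q,\lambda)$ to be a unit vector. Its image $(\lambda/2,y)$ under (11) satisfies
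$$y^2\sim\pi^2/q\sim\pi\lambda/\sqrt3 .$$
Put $s=\sqrt3\,\lambda/(2\pi)$, and define $\delta>\lambda$ by $\sinh^2(\delta/2)=F_s(\lambda/2,y)$. Then $r(\delta)\ge s$ by (4), and
$$\sinh^2(\delta/2)=\tfrac14\lambda^2\big(1+2s+o(\lambda)\big).$$
Thus $\sinh2t/\sinh2R_0=\delta/\lambda=1+s+o(\lambda)$, which gives $t=R_0+s/2+o(\lambda)$. Therefore
$$D_3\le t'-s=R_0-\frac{\sqrt3}{4\pi}\,\delta+o(\delta).\qquad\square$$

### Part (b)

In this proof, $C$ and all implied constants are absolute. Given $N$, put
$$E=\max\{d-R_0,\ \delta\},\qquad T=\tanh R_0=\frac{\delta Q}{\sqrt3\,\pi}.$$
Theorem 1 gives $E\le d-R_0+3\delta/2$. So it suffices to show that $\operatorname{dist}(Q,\mathcal L)=O(E/\delta)$.

Since $\operatorname{dist}(Q,\mathcal L)\le Q+1$, we may assume $E\le c_0T$ for a small absolute constant $c_0$. Then $\delta<1$ and $Q$ is large, so $\sinh R_0>a$.

If $R<R_0$, Lemma 2 would fail at a value of $t$ slightly below $R_0$. Hence $R\ge R_0$. Lemma 2 at $t=R$ now gives
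$$\sigma\ge\frac{\sinh2R_0}{\sinh2R}\ge e^{-2(R-R_0)/T}. \tag{12}$$

*Step 1: $r=O(E)$.* We may assume $r\ge E$. Then $r>\delta/2$ and $R-R_0\le2r$. By (12),
$$1-\sigma^2\le\min\{1,\ 8r/T\}.$$
Since $d\le R_0+T$, we have $\cosh d\le e\cosh R_0$ and $\sinh d\le e\sinh R_0$. Hence
$$\frac{\sinh R}{\sinh r}=\cosh d+\sinh d\,\coth r\le C\,(1+T/r)\cosh R_0 .$$
Now apply Lemma 3, using $\sinh(R+r)\sinh d\le\sinh^2R$. We get
$$a^2\le C\delta^2(1+T/r)\cosh^2R_0 .$$
But $a^2=\pi\delta T\cosh^2R_0/\sqrt3$ by (2). So $1\le C(\delta/T+\delta/r)$, with $C$ independent of $c_0$. Since $\delta/T\le c_0$, a small choice of $c_0$ gives $r=O(\delta)=O(E)$.

*Step 2: the lattice is nearly hexagonal.* Put $\xi=E/T$. Step 1 gives $R-R_0=O(E)$. By Lemma 2 and (8), in the norm $\|\cdot\|_R$ the lattice $\Lambda$ has minimum distance at least $1$ and covolume $\frac{\sqrt3}2(1+O(\xi))$.

In a reduced basis, its quadratic form is $Um^2+Vmn+Wn^2$, where
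$$1\le U\le W,\qquad0\le V\le U,\qquad4UW-V^2=3+O(\xi).$$
Since $3UW\le4UW-V^2$, we get $U,W=1+O(\xi)$, and then $V=1+O(\xi)$. So the primitive vector $(0,\alpha/2)$ has squared norm $q(1+O(\xi))$ for some $q\in\mathcal L$.

On the other hand, its squared norm is
$$Q\,\Big(\frac\alpha{2\pi}\Big)^2\,\frac{\sinh^2R}{\sinh^2R_0}\cdot\frac1{1+\kappa}=Q\,(1+O(\xi)).$$
Here we used $\sigma\le\alpha/(2\pi)\le1$, the bound (12), and $\kappa\le\pi^2/(3Q)=O(\xi)$. Thus $|q-Q|=O(Q\xi)=O(E/\delta)$, as required.

Finally, no prime congruent to $2$ modulo $3$ divides an element of $\mathcal L$. By the Chinese remainder theorem, $\mathcal L$ has arbitrarily long gaps. For fixed $\epsilon$, the number $Q$ is continuous in $\delta$ and tends to infinity as $\delta\to0$. So the upper limits are infinite. $\square$

## 6. All dimensions

Let $n\ge3$ and $k=\lfloor(n-1)/2\rfloor$. Let $D_n(\delta,\epsilon)$ be the infimum, over all complete orientable hyperbolic $n$-manifolds, of the distance from $\{\operatorname{injrad}\le\delta/2\}$ to $\{\operatorname{injrad}\ge\epsilon/2\}$. Infinite volume is allowed. By the Corollary, this agrees with the earlier definition when $n=3$.

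Let $\Delta_m$ be the least covolume of a lattice in $\mathbb R^m$ with minimum distance $1$. Thus $\Delta_m=\gamma_m^{-m/2}$, where $\gamma_m$ is Hermite's constant. Put
$$V_n(t)=\max_\phi\ (\cosh t+\cos\phi\,\sinh t)(\sin\phi\,\sinh t)^k .$$
Here $\phi$ ranges over $[0,\pi/2]$ if $n$ is even, and $\phi=\pi/2$ if $n$ is odd. Define $R_*$ by
$$\delta\,V_n(R_*)=2\Delta_{k+1}\big(\sqrt k/\pi\big)^k\,a^{k+1}. \tag{13}$$
For $n=3$ we have $R_*=R_0$.

**Theorem 4.** *There are $c_n,C_n,C_n'>0$ such that, whenever $0<\delta\le c_n\min\{1,\epsilon\}$,*
$$|D_n-R_*|\le C_n\,\frac a{\cosh R_*}\le C_n'\,\delta^{1/(k+1)} .$$

In particular, for fixed $\epsilon$ and $\delta\to0$,
$$D_n=\frac1{k+1}\log\frac1\delta+\log(2a)+\frac1{k+1}\log\frac{2\Delta_{k+1}k^{k/2}}{\pi^k\nu_n}+o(1).$$
Here $\nu_n=\max_\phi(1+\cos\phi)\sin^k\phi$. This equals $1$ for odd $n$, and $\frac{k+2}{k+1}\big(1-(k+1)^{-2}\big)^{k/2}$ for even $n$.

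For the radius of a single tube, the coefficient $1/(k+1)$ is what the classical pigeonhole argument on rotation angles gives (compare [R]). Theorem 4 treats nested thin parts, including cusps, and identifies the optimal constant term. The nearly extremal examples are loxodromic in odd dimensions and parabolic in even dimensions.

In this section $A=a/\cosh R_*$ and $B=a/\sinh R_*$, and implied constants depend only on $n$. Since
$$\cosh t\,\sinh^kt\le V_n(t)\le2\cosh t\,\sinh^kt,$$
equation (13) gives
$$\delta\asymp AB^k. \tag{14}$$
As $A\le B$, this proves the second inequality of the theorem. Also $A^{-2}=a^{-2}+B^{-2}$, so $A\asymp\min\{a,B\}$. By (14), we can therefore make $B$ as small as we wish by choosing $c_n$ small.

### Normal form

We use the hyperboloid model. Let $g$ be an orientation-preserving loxodromic or parabolic isometry. There is an orthogonal splitting $\mathbb R^{n,1}=W\oplus\mathbb C^l$ in which $g$ acts on $W$ by a pure translation or unipotent map $h$, and on $\mathbb C^l$ by rotations through angles $\theta_1,\dots,\theta_l$.

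If $n$ is odd and $g$ is parabolic, take $l=k-1$. Otherwise take $l=k$. In the latter case $P=W\cap\mathbb H^n$ is the axis of $g$ for odd $n$, and is a hyperbolic plane for even $n$.

Extend $h$ by the identity on $\mathbb C^l$, and put $\psi(z)=\sinh\frac12\operatorname{dist}(z,hz)$. Write $z_i$ for the $\mathbb C^l$-coordinates of $z$. The identity $4\sinh^2\frac12\operatorname{dist}(z,z')=\langle z-z',z-z'\rangle$ gives, for $j\ge1$,
$$\sinh^2\tfrac12\operatorname{dist}(z,g^jz)=\chi_j^2\,\psi(z)^2+\sum_i|z_i|^2\sin^2(j\theta_i/2). \tag{15}$$
There are two cases.

- If $h$ is a translation of length $\lambda$, then $\psi(z)=\sinh(\lambda/2)\cosh\operatorname{dist}(z,\text{axis})$ and $\chi_j=\sinh(j\lambda/2)/\sinh(\lambda/2)$.
- If $h$ is unipotent, then $\psi(z)=|\langle z,\zeta\rangle|$ for a null vector $\zeta\in W$, and $\chi_j=j$.

In both cases $\log\psi$ is $1$-Lipschitz, and $\psi^2$ is a quadratic form in the $W$-component of $z$. If $g$ moves some point by at most $\delta$, then $j\le\chi_j\le\sinh(j\delta/2)/b$. Finally, $|z_i|$ is the hyperbolic sine of the distance from $z$ to $\{z_i=0\}$.

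**Lemma 6.** *Let $w>0$ and $s_1,\dots,s_m\ge0$. Suppose that for all $j\ge1$,*
$$w^2\sinh^2(j\delta/2)+\sum_{i=1}^ms_i^2\sin^2(j\theta_i/2)\ge a^2 .$$
*Then*
$$4\Delta_{m+1}^2\le\delta^2\Big(\frac{w^2}{a^2}+\frac13\Big)\prod_{i=1}^m\Big(1+\frac{\pi^2s_i^2}{a^2}\Big).$$

*Proof.* Define positive numbers by $\mu_0^2=w^2/a^2+1/3$ and $\mu_i^2=s_i^2/a^2+1/\pi^2$. Consider the lattice of vectors
$$\big(\mu_0\,j\delta/2,\ \mu_1(j\theta_1/2+\pi j_1),\ \dots,\ \mu_m(j\theta_m/2+\pi j_m)\big),\qquad j,j_i\in\mathbb Z .$$
Suppose a nonzero vector has length less than $1$. Then $j\ne0$, since $\pi\mu_i\ge1$. The number $x=j\delta/2$ satisfies $x^2<\mu_0^{-2}<3$, so (7) gives $w^2\sinh^2x\le a^2\mu_0^2x^2$. Using $|\sin y|\le|y|$ in the other coordinates, we contradict the hypothesis.

So the covolume $\frac12\delta\mu_0\prod_i(\pi\mu_i)$ is at least $\Delta_{m+1}$. $\square$

### The lower bound

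Lift a shortest path from a thin point to a thick point. We obtain $p,z\in\mathbb H^n$ and $g$ as above, with
$$\operatorname{dist}(p,gp)\le\delta,\qquad\operatorname{dist}(z,g^jz)\ge\epsilon\quad\text{for all }j\ge1 .$$
Let $K$ be a large constant, and put $\eta=KA$. Suppose for a contradiction that
$$d:=\operatorname{dist}(p,z)\le R_*-\sqrt k\,\eta-A .$$
Let $I=\{i:|p_i|\le\sinh\eta\}$.

*Case 1: $|I|<k$.* Put $w=\sinh(d+\eta)/\sinh\eta\ge e^d$. Then $\psi(z)\le w\psi(p)$. For $i\notin I$ we also have $|z_i|\le w|p_i|$, because $\sinh(d+x)/\sinh x$ is nonincreasing in $x$.

Use $|\sin j\theta|\le j|\sin\theta|$, the bounds on $\chi_j$, and (15) at $p$ with $j=1$. These show that the terms of (15) at $z$ not indexed by $I$ sum to at most $w^2\sinh^2(j\delta/2)$. So Lemma 6 applies with $s_i=|z_i|$ for $i\in I$.

Since $d+\eta\le R_*$, we have $w/a\le1/(KAB)$ and $s_i/a\le1/B$. Lemma 6 and (14) give
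$$1=O\Big(A^2B^{2k}\big((KAB)^{-2}+1\big)B^{-2(k-1)}\Big)=O\big(K^{-2}+A^2B^2\big).$$
This is false when $K$ is large and $B$ is small.

*Case 2: $|I|=k$.* Then $l=k$. The nearest point $p'\in P$ to $p$ satisfies $\operatorname{dist}(p,p')\le\sqrt k\,\eta$ and $\psi(p')\le\psi(p)\le b$. Write
$$z=\cosh t\;p'+\sinh t\,(\cos\phi\;e+\sin\phi\;e'), \tag{16}$$
with unit vectors $e\in T_{p'}P$ and $e'\in\mathbb C^k$, and with $\phi\in[0,\pi/2]$. Then $t\le R_*-A$.

Put $w=\psi(z)/b$ and $s=(\sum|z_i|^2)^{1/2}=\sin\phi\,\sinh t$. For odd $n$, the point $p'$ lies on the axis, so $w\le\cosh t$. For even $n$, write the $W$-component of $z$ as $M(\cosh t_1\,p'+\sinh t_1\,e)$. The properties of $\psi$ give
$$w\le M\exp(t_1)=\cosh t+\cos\phi\,\sinh t .$$
In both cases $w/a\le2/A$ and $s/a\le1/B$. Since $V_n(t)/\sinh t$ is increasing,
$$ws^k\le V_n(R_*-A)\le\frac{\sinh(R_*-A)}{\sinh R_*}\,V_n(R_*)\le e^{-B}\,V_n(R_*).$$
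Apply Lemma 6 with $s_i=|z_i|$, and then the AM–GM inequality:
$$4\Delta_{k+1}^2\le\delta^2\Big(\frac{w^2}{a^2}+\frac13\Big)\Big(1+\frac{\pi^2s^2}{ka^2}\Big)^k\le4\Delta_{k+1}^2\,e^{-2B}+O(B^2).$$
In the last step we expanded the product, using (13) for the top term and (14) for the others. The resulting inequality is false for small $B$.

Hence $D_n\ge R_*-O(A)$.

### The upper bound

We first approximate a densest lattice by one of the shape that a cyclic group produces. The construction is similar to the lifting construction of [SVC].

**Lemma 7.** *For all large $T$, there is a lattice in $\mathbb R^{k+1}$ with minimum distance at least $1-O(1/T)$ and with a basis*
$$Te_1,\ \dots,\ Te_k,\ (y_1,\dots,y_k,x),\qquad|x|=\Delta_{k+1}T^{-k}\big(1+O(1/T)\big).$$

*Proof.* Fix a basis $f_1,\dots,f_{k+1}$ of a lattice with minimum distance $1$ and covolume $\Delta_{k+1}$. By Gram–Schmidt, we may assume that $f_1,\dots,f_i$ and $e_1,\dots,e_i$ have the same real span for each $i$.

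For $1\le i\le k$, choose $v_i\in f_{i+1}+\mathbb Zf_1+\dots+\mathbb Zf_i$ within distance $O(1)$ of $Te_i$. Then $f_1,v_1,\dots,v_k$ is again a basis. Apply the linear map that sends $v_i$ to $Te_i$ and fixes $e_{k+1}$. It differs from the identity by $O(1/T)$, so the image lattice has the stated properties. $\square$

Let $\phi$ attain the maximum in $V_n(R_*)$. Then $\sin^k\phi\ge1/2$. Put
$$w_0=\cosh R_*+\cos\phi\,\sinh R_*,\qquad T_0=\frac{\pi\sin\phi\,\sinh R_*}{\sqrt k\,a}\asymp\frac1B .$$
Equation (13) becomes $\delta w_0/2=a\Delta_{k+1}T_0^{-k}$.

Let $K$ be a large constant, and assume $KB\le1$. The implied constants below do not depend on $K$. Apply Lemma 7 with $T=(1+KB)T_0$, and set $\theta_i=2\pi y_i/T$.

Take $l=k$, a point $p'\in P$, and a unit vector $e\in T_{p'}P$. For odd $n$, let $h$ translate by $\delta$ along $P$. For even $n$, let $h$ be unipotent with $\psi(z)=b\,|\langle z,p'-e\rangle|$. In both cases the resulting $g$ moves $p'$ by exactly $\delta$.

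Define $z$ by (16), with $t=R_*+3KA$ and $e'=(1,\dots,1)/\sqrt k$. Then $\psi(z)\ge bw_0$, so
$$\chi_j\psi(z)\ge j\delta w_0/2\ge a\,(1+KB)(1-O(B))\,|jx| .$$
Also $\sinh t\ge(1+3KB)\sinh R_*\ge(1+KB)^2\sinh R_*$. Hence $|z_i|\ge(1+KB)\,aT/\pi$.

Let $y_{ij}\in[-T/2,T/2]$ be congruent to $jy_i$ modulo $T$. By concavity,
$$|\sin(j\theta_i/2)|\ge\min\{|y_{ij}|,1\}\,\sin(\pi/T).$$
The vector $(y_{1j},\dots,y_{kj},jx)$ is a nonzero vector of the lattice in Lemma 7. So (15) gives
$$\frac{\sinh^2\frac12\operatorname{dist}(z,g^jz)}{a^2}\ge(1+KB)^2(1-O(B))\Big(j^2x^2+\sum_i\min\{y_{ij}^2,1\}\Big)\ge(1+KB)^2(1-O(B)).$$
For $K$ large and $B$ small, this is at least $1$ for every $j\ge1$.

Thus, in $\mathbb H^n/\langle g\rangle$, the image of $z$ has injectivity radius at least $\epsilon/2$, and the image of $p'$ has injectivity radius at most $\delta/2$. Hence $D_n\le R_*+3KA$. This completes the proof of Theorem 4. $\square$

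## References

[BC] R. P. Bambah and S. Chowla, *On numbers which can be expressed as a sum of two squares*, Proc. Nat. Inst. Sci. India 13 (1947), 101–103.

[BM] R. Brooks and J. P. Matelski, *Collars in Kleinian groups*, Duke Math. J. 49 (1982), 163–182.

[CGM] C. Cao, F. W. Gehring and G. J. Martin, *Lattice constants and a lemma of Zagier*, Contemp. Math. 211 (1997), 107–120.

[FPS1] D. Futer, J. S. Purcell and S. Schleimer, *Effective distance between nested Margulis tubes*, Trans. Amer. Math. Soc. 372 (2019); arXiv:1801.05342.

[FPS2] D. Futer, J. S. Purcell and S. Schleimer, *Effective bilipschitz bounds on drilling and filling*, Geom. Topol. 26 (2022); arXiv:1907.13502.

[M] R. Meyerhoff, *A lower bound for the volume of hyperbolic 3-manifolds*, Canad. J. Math. 39 (1987), 1038–1056.

[R] A. Reznikov, *The volume and the injectivity radius of a hyperbolic manifold*, Topology 34 (1995), 477–479.

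[S] J. Scull, *Systole length in hyperbolic $n$-manifolds*, arXiv:2102.00825.

[SVC] N. J. A. Sloane, V. A. Vaishampayan and S. I. R. Costa, *A note on projecting the cubic lattice*, Discrete Comput. Geom. 46 (2011), 472–478.
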